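\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cIX}{\mathcal{IX}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ibar}{\bar{\imath}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\age}{age}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{splitting}{Splitting Axiom}
\newtheorem*{divisorRR}{Riemann--Roch for a Divisor}
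\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exa*}{Example}

\title[Twisted Gromov--Witten Invariants via Rational Tails]{Genus-Zero Twisted Gromov--Witten Invariants via Rational Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Coates--Corti--Iritani--Tseng says that a hypergeometric modification of the $J$-function of an orbifold lies on the Lagrangian cone of its twisted Gromov--Witten theory. We give a short proof, valid for every direct sum of line bundles and every invertible multiplicative characteristic class. We compute the index of a line bundle on a family of rational curves by moving its degree, one tail at a time, to a marked point. The theorem then follows by differentiating once. Neither the quantum Riemann--Roch theorem nor any geometric property of the cone is used.
\end{abstract}

\maketitle

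\section{Introduction}

A vector bundle $F$ over a manifold or orbifold $\cX$ has an index $F_{0,n,d}$ in the $K$-theory of the moduli space $\cX_{0,n,d}$ of genus-zero stable maps. Given an invertible multiplicative characteristic class $\bc$, the integrals
\[
\int_{[\cX_{0,n,d}]^{\vir}} (\cdots)\, \bc(F_{0,n,d})
\]
are called genus-zero \emph{twisted Gromov--Witten invariants}. Taking $\bc$ to be the equivariant Euler class or its inverse leads to invariants of complete intersections and to local invariants.

Suppose that $F$ is a direct sum of line bundles. The main theorem of Coates--Corti--Iritani--Tseng\footnote{Some later papers refer to it as Theorem~4.8.} \cite[Theorem~4.6]{CCIT} states that if each term of the ordinary $J$-function of $\cX$ is multiplied by an explicit hypergeometric factor, then the result lies on the Lagrangian cone which encodes the twisted invariants. This is Theorem~\ref{thm:main} below. It underlies their orbifold quantum Lefschetz theorem, their computations for $[\CC^2/\ZZ_n]$ and $[\CC^3/\ZZ_3]$, and their proof of the Crepant Resolution Conjecture in type $A$. In this paper we give a direct proof of the theorem in its full generality.

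The proof in \cite{CCIT}, which develops that of Coates--Givental \cite{CG}, has two stages. The first is Tseng's orbifold quantum Riemann--Roch theorem \cite{Tseng}. This applies To\"en's Riemann--Roch theorem \cite{Toen} to the universal curve, and identifies the twisted and untwisted cones by means of an operator built from Bernoulli polynomials. The second stage shows that a certain differential operator of infinite order keeps the $J$-function on the untwisted cone. This needs Givental's description of the tangent spaces to the cone \cite{Givental:symplectic}, \cite[Appendix~B]{CCIT}. The later treatments of general twists that we know of \cite{CCIT:stacks, CCIT:applications, MV} follow the same route. For Euler classes on suitable GIT quotients there are also proofs by localization on spaces of quasimaps \cite{CCK, Wang}.

Both stages can be avoided, because the hypergeometric factor is itself a characteristic class.

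\begin{exa*}
Let $L$ be a line bundle of degree $w \geq 0$ on a smooth rational curve $C$ with a marked point $x_0$. A section of $L$ which vanishes at $x_0$ is determined by its first $w$ derivatives there. In families, therefore, $H^0(C,L(-x_0))$ has Chern roots
\[
\rho+\psi,\quad \rho+2\psi,\quad \ldots,\quad \rho+w\psi,
\]
where $\rho = c_1(L|_{x_0})$ and $\psi$ is the cotangent line class. Applying $\bc$ and writing $z$ for $\psi$ produces the hypergeometric factor.
\end{exa*}

On a nodal curve we reach the situation of the Example by twisting $L$ along the tails until all of its degree sits next to $x_0$. Each node then corrects the Chern character of the index by a divided difference of the expression in the Example: this is Proposition~\ref{pro:index}. The same divided difference appears when one multiplies $1/(-z-\psi)$ by a polynomial in $z$ and discards the negative powers of $z$. As a result, the failure of the modified $J$-function to lie on the cone satisfies a homogeneous linear differential equation, and vanishes. Apart from the foundations of the theory of stable maps, we use only the Splitting Axiom and the Riemann--Roch formula for a divisor. The String, Dilaton, and Divisor Equations and the Topological Recursion Relations play no part.

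Several of the ideas here are due to others. Gathmann \cite{Gathmann} interpreted the hypergeometric factor in terms of jets, with corrections from reducible curves, in his proof of the mirror formula for very ample hypersurfaces with nef anticanonical class. The work closest to ours is that of Bayer--Cadman \cite{BC}. For $\cX = B\mu_r$ they describe the universal line bundle using tail divisors, express the Euler class of the obstruction bundle as a hypergeometric factor times boundary corrections, and relate this to the twisted $I$-function. Proposition~\ref{pro:index} is an additive counterpart of their formula, for an arbitrary target and with weights at the marked points. Moving degree off rational tails is the device behind Givental's map from stable maps to quasimaps \cite{Givental:equivariant}. Differentiating with respect to $\bc$ and then splitting at a node is the method of Faber--Pandharipande \cite{FP} and Coates--Givental \cite{CG}, who apply it to the Grothendieck--Riemann--Roch calculation of Mumford \cite{Mumford}.

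Sections~\ref{sec:prelim} and~\ref{sec:formalism} contain definitions and the statement of the theorem. The proof occupies Sections~\ref{sec:index} and~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

This section sets up notation and records the two results that we quote. Background on stable maps to orbifolds can be found in \cite{AV, AGV}.

\subsection{Orbifold Cohomology and Stable Maps}

Our notation is as follows.

\begin{center}
\begin{tabular}{lp{0.74\textwidth}}
$\cX$ & a smooth proper Deligne--Mumford stack over $\CC$ whose coarse moduli space $X$ is projective. \\
$\cX_i$ & the components of the inertia stack $\cIX$. Inversion of automorphisms carries $\cX_i$ to $\cX_{\ibar}$. \\
$H$ & the orbifold cohomology $H^\bullet(\cIX;\CC)$. Classes on $\cX$ act on it by pull-back and cup product. \\
$\phi_\epsilon$, $\phi^\epsilon$ & bases of $H$, dual under the orbifold Poincar\'e pairing, with each $\phi_\epsilon$ supported on a single $\cX_i$. \\
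$B_{n,d}$ & the stack $\cX_{0,n+1,d}$ of stable maps of degree $d$ from genus-zero orbifold curves with marked points $x_0,\ldots,x_n$. It is empty if $d=0$ and $n<2$. We call $x_0$ the \emph{root}. \\
$\pi \colon \cC \to B_{n,d}$ & the universal curve. A bundle on $\cX$ and its pull-back to $\cC$ are denoted by the same letter. \\
$r_i$, $\psi_i$ & the order of the isotropy group of the curve at $x_i$, and the cotangent line class of the coarse curve there.
\end{tabular}
\end{center}

We suppress the usual signs attached to odd cohomology classes. Evaluation at $x_i$ gives a pull-back $\ev_i^\star \colon H \to H^\bullet(B_{n,d};\CC)$, and we push forward at the root by
\[
\ev_\star \gamma = \sum_\epsilon \left( \int_{[B_{n,d}]^\vir} \gamma \cdot \ev_0^\star \phi_\epsilon \right) \phi^\epsilon .
\]

Each $x_i$ is a $\mu_{r_i}$-gerbe over $B_{n,d}$ and a Cartier divisor in $\cC$. It has degree $1/r_i$ on the fibers, and its normal bundle has first Chern class $-\psi_i/r_i$. A line bundle $K$ on an orbifold curve has an age $\age_x K \in [0,1)$ at each smooth point $x$, normalized so that $\age_{x_i} \cO(x_i) \equiv 1/r_i$ modulo $\ZZ$. The ages on the two branches of a node add up to an integer, and
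\begin{equation}
\label{eq:ages}
\deg K \equiv \sum_{i} \age_{x_i} K \pmod{\ZZ}.
\end{equation}

\subsection{Nodes and Tails}

A node cuts a genus-zero curve into two parts: the \emph{body}, which contains the root, and the \emph{tail}. We regard the node as the last marked point of the body and as the root of the tail. Both parts of a stable map are then stable.

Let $\iota \colon D \to B_{n,d}$ be the stack of stable maps with a chosen node on the coarse curve. It is pulled back from the normalized boundary divisor in the stack of ordinary prestable curves, so there is a Gysin map $\iota^!$. For an operational Chow class $\gamma$ on $D$, we write $\iota_\star \gamma$ for the operational class $\alpha \mapsto \iota_\star(\gamma \cap \iota^! \alpha)$ on $B_{n,d}$. Chow groups have rational coefficients. Let $\psi'$ and $\psi''$ be the cotangent line classes at the node of the coarse body and the coarse tail respectively.

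\begin{splitting}[{\cite[Proposition~5.3.1 and Section~6]{AGV}}]
Let $n = n'+n''$ and $d = d'+d''$. On the part of $D$ where the tail has degree $d''$ and carries a prescribed set of $n''$ marked points, we have
\[
\int_{\iota^! [B_{n,d}]^\vir} \alpha \, \beta = \int_{[B_{n'+1,d'}]^\vir} \alpha \cdot \ev_{n'+1}^\star (\ev_\star \beta)
\]
for all cohomology classes $\alpha$ on $B_{n'+1,d'}$ and $\beta$ on $B_{n'',d''}$.
\end{splitting}

In \cite{AGV} this is stated using the boundary of the stack of orbifold curves and the pairing on the rigidified inertia stack. Passing to coarse curves multiplies the left-hand side by the order of the node, and passing to $\cIX$ does the same to the right-hand side.

\begin{divisorRR}[{\cite[Theorem~3.5]{Edidin}}]
Let $\sigma \colon Y \to Z$ be a representable finite unramified morphism of smooth separated Deligne--Mumford quotient stacks, whose normal bundle is a line bundle with first Chern class $\nu$. Then for every $K$-class $E$ on $Y$,
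\[
\ch(\sigma_! E) = \sigma_\star \left( \frac{1-e^{-\nu}}{\nu} \ch E \right).
\]
\end{divisorRR}

\section{Givental's Formalism and the Twisted $I$-Function}
\label{sec:formalism}

In this section we state the theorem. Let $F = F^{(1)} \oplus \cdots \oplus F^{(\ell)}$ be a sum of line bundles on $\cX$. Let $\rho^{(j)} = c_1(F^{(j)})$, and let $f_i^{(j)} \in [0,1)$ be the age of $F^{(j)}$ on $\cX_i$. As in \cite{CCIT} we take $\bc$ to be the universal invertible multiplicative class, which depends on formal variables $s_0,s_1,\ldots$, and we set
\[
\bc(\cdot) = \exp \Big( \sum_{k \geq 0} s_k \ch_k(\cdot) \Big), \qquad \bs(x) = \sum_{k \geq 0} s_k \frac{x^k}{k!}.
\]

\subsection{The Lagrangian Cone}

By a \emph{series} we mean a formal series, with coefficients in $H[z,z^{-1}]$, in the Novikov variables $Q^d$, the co-ordinates $\tau^\epsilon$ of $\tau = \sum \tau^\epsilon \phi_\epsilon$, and the $s_k$. We write $[h]_+$ and $[h]_-$ for the parts of a series $h$ which contain respectively the non-negative and the negative powers of $z$. Put
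\[
V = \pi_! F(-x_0) \in K^0(B_{n,d}).
\]
Let $\bt = [\bt]_+$ and $\bp = [\bp]_-$ be series which vanish at $Q = \tau = 0$. Then $-z+\bt+\bp$ \emph{lies on the twisted cone} $\cL^\tw$ if $\bp = P(\bt)$, where
\begin{equation}
\label{eq:cone}
P(\bt) = \sum_{n,d} \frac{Q^d}{n!} \, \ev_\star \left( \frac{\bc(V)}{-z-\psi_0} \prod_{i=1}^n \ev_i^\star \bt(\psi_i) \right)
\end{equation}
and $1/(-z-\psi_0)$ is expanded in powers of $1/z$. Each coefficient of $P(\bt)$ is a finite sum. Setting all the $s_k$ to zero gives the untwisted cone $\cL^\un$.

This is the definition in \cite[Section~3 and Appendix~B]{CCIT}. The formula there has $\bc(\pi_! F)$ in place of $\bc(V)$ and the twisted dual basis $\phi^\epsilon/\bc(\mathcal{I}F)$ in place of $\phi^\epsilon$, where $\mathcal{I}F$ is the invariant part of $F$ over $\cIX$. The two changes cancel, since $\pi_! F = V + \ev_0^\star \mathcal{I}F$.

\subsection{The Twisted $I$-Function}

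The untwisted $J$-function is defined by
\[
J(\tau,-z) = -z + \tau + P(\tau) \big|_{s_0 = s_1 = \cdots = 0}.
\]
A stable map has \emph{topological type} $\theta = (d;i_0,\ldots,i_n)$ if it has degree $d$ and its marked points evaluate to $\cX_{i_0},\ldots,\cX_{i_n}$. Separating the types, we write $J(\tau,z) = z+\tau+\sum_\theta J_\theta(\tau,z)$. The term $J_\theta$ is supported on $\cX_{\ibar_0}$. The numbers
\[
N_\theta^{(j)} = \langle \rho^{(j)},d \rangle - f^{(j)}_{i_1} - \cdots - f^{(j)}_{i_n} + f^{(j)}_{\ibar_0}
\]
are integers by \eqref{eq:ages}. Define
\[
M_\theta(z) = \prod_{j=1}^{\ell} \frac{\prod_{m \leq N_\theta^{(j)}} \exp \bs\big(\rho^{(j)} + (m - f^{(j)}_{\ibar_0}) z\big)}{\prod_{m \leq 0} \exp \bs\big(\rho^{(j)} + (m - f^{(j)}_{\ibar_0}) z\big)},
\]
where $m$ runs over integers and common factors are cancelled, and let
\[
I^\tw(\tau,z) = z + \tau + \sum_\theta M_\theta(z) J_\theta(\tau,z).
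\]

\begin{thm}[Coates--Corti--Iritani--Tseng]
\label{thm:main}
The series $I^\tw(\tau,-z)$ lies on $\cL^\tw$.
\end{thm}

\section{The Index of a Line Bundle in Genus Zero}
\label{sec:index}

In this section we compute $\ch V$, one summand of $F$ at a time. For rational numbers $c$ and $w$, the sum $\sum_{c<b\leq w}$ will always run over $b \in w+\ZZ$. If $w<c$, it means minus the sum over those $b \in w+\ZZ$ with $w<b\leq c$. Set
\[
S_w(x,z) = \sum_{0<b\leq w} e^{x+bz}.
\]

Let $L$ be a line bundle on $\cX$ and let $B$ be a connected component of $B_{n,d}$. Choose rational numbers $w_1,\ldots,w_n$ such that $w_i + \age_{x_i} L \in \ZZ$. The \emph{weight} of a subcurve is the degree of $L$ on it plus the sum of the $w_i$, $i \geq 1$, such that $x_i$ lies on it. Let $w_0$ be the weight of the whole curve, and let $w$ be the weight of the tail, a locally constant function on $D$. Write $\rho_i$ and $\rho$ for the restrictions of $c_1(L)$ to $x_i$ and to the node.

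\begin{pro}
\label{pro:index}
In the operational Chow ring of $B$,
\begin{equation}
\label{eq:index}
\ch \pi_! L(-x_0) = S_{w_0}(\rho_0,\psi_0) - \sum_{i=1}^n S_{w_i}(\rho_i,-\psi_i) - \iota_\star \frac{S_w(\rho,-\psi') - S_w(\rho,\psi'')}{-\psi'-\psi''}.
\end{equation}
\end{pro}

We begin with the orbifold version of the Example in the Introduction.

\begin{lem}
\label{lem:jets}
Let $K$ be a line bundle on a family $\pi$ of genus-zero marked orbifold curves. Let $y$ be a marked point, with order $r$ and cotangent line class $\psi$, and let $\rho = c_1(K|_y)$.
\begin{enumerate}
\item If $w + \age_y K \in \ZZ$, then $\ch \pi_! K(rwy) - \ch \pi_! K = S_w(\rho,-\psi)$.
\item Take $y$ as the root. Suppose that $K$ has age zero at the other marked points, degree $w$ on each fiber, and degree zero on every tail of each fiber. Then for all $k \in \ZZ$,
\[
\ch \pi_! K(-ky) = \sum_{(k-1)/r < b \leq w} e^{\rho + b\psi}.
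\]
\end{enumerate}
\end{lem}

\begin{proof}
Push-forward from the gerbe $y$ takes $\mu_r$-invariants. So the exact sequence $0 \to K((k-1)y) \to K(ky) \to K(ky)|_y \to 0$ gives
\begin{equation}
\label{eq:step}
\ch \pi_! K(ky) - \ch \pi_! K((k-1)y) =
\begin{cases}
e^{\rho - k\psi/r} & \text{if $k/r + \age_y K \in \ZZ$} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Summing over $k$ proves (1).

In (2), $K$ has degree zero on each component of a fiber which does not contain $y$. Apply \eqref{eq:ages} to the components in turn, starting with those furthest from $y$. This shows that $K$ has age zero at every node and that $\age_y K \equiv w$ modulo $\ZZ$. On each fiber, therefore, $K(-rwy)$ descends to the coarse curve with degree zero on every component, and so is trivial. As $\cO(-y)$ has no cohomology, both sides of (2) vanish for $k = rw+1$. By \eqref{eq:step} they change by the same amount when $k$ increases by one.
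\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:index}]
\emph{Step 1: we may assume that $B$ is smooth.} Some power $L^{\otimes m}$ descends to $X$, where it is a ratio of two very ample line bundles. Let $\cG$ be the gerbe of $m$th roots of $\cO(1,-1)$ over the corresponding product of two projective spaces. Then $L$ is the pull-back of the universal root along a map $\cX \to \cG$ which is an embedding on coarse spaces. There is an induced map from $B$ to a stack of stable maps to $\cG$ \cite[Section~9]{AV}. It may shrink the isotropy groups of the curve. But it preserves the coarse curve, the direct image of $L(-x_0)$ on the coarse curve, and the degrees and ages of $L$, so every term of \eqref{eq:index} is pulled back along it. We may thus take $\cX = \cG$.

Now $B$ is a quotient stack \cite{AGOT}. The tangent bundle of $\cG$ has no $H^1$ on genus-zero curves, so $B$ is smooth over the smooth stack of orbifold curves \cite{Olsson}. In particular it suffices to prove \eqref{eq:index} after capping with $[B]$ \cite[Section~2.1]{AGV}. Near a node of order $r$ the universal curve is $[\{uv = q\}/\mu_r]$, and the parameters $q$ of the various nodes form part of a system of \'etale co-ordinates on $B$. The coarse curve has the equation $u^r v^r = q^r$. Hence $D_\red$, which is locally $\{q=0\}$, is smooth, and if $\cN$ is its normal bundle and $\nu = c_1(\cN)$ then
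\begin{equation}
\label{eq:normal}
\iota^![B] = r[D_\red], \qquad r\nu = -\psi'-\psi''.
\end{equation}

\emph{Step 2: moving the degree to the root.} Define the size of a tail to be its degree with respect to $\cO(1,1)$ plus the number of points $x_i$ on it. Two distinct tails of a curve are disjoint or nested, and in the nested case stability makes the inner one strictly smaller. List the connected components $D_1,D_2,\ldots$ of $D_\red$ over $B$ in order of non-decreasing size. Let $T_a \to D_a$ be the universal tail and let $y$ be its root. Tails of equal size are disjoint, so $T_a$ is embedded in $\cC$ as a divisor. Its local equation is $u=0$ near $y$ and $q=0$ elsewhere. Since $q = uv$, and $v$ cuts out $y$ on $T_a$,
\begin{equation}
\label{eq:self}
\cO(T_a)|_{T_a} = (\pi^\star \cN)(-y).
\end{equation}
Thus twisting by $T_a$ moves degree $1/r$ across each node belonging to $D_a$, from the tail to the body. It does not alter the total degree on any other tail or on the whole curve, nor the ages at the $x_i$.

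The values $r(a)$ and $w(a)$ of $r$ and $w$ on $D_a$ satisfy $r(a)w(a) \in \ZZ$, by \eqref{eq:ages} applied to the tail. Set
\[
K_0 = L\Big( \sum_{i=1}^n r_i w_i x_i \Big), \qquad K_a = K_{a-1}\big( r(a)w(a)\,T_a \big),
\]
and let $K_\infty$ be the last of these bundles. They all have age zero at $x_1,\ldots,x_n$. The degree of $K_a$ is zero on the tails belonging to $D_1,\ldots,D_a$, and on any other tail it is the weight. So Lemma~\ref{lem:jets}(2) applies to $K_\infty$, with degree $w_0$, and to $K_{a-1}|_{T_a}$, with degree $w(a)$. Each of these two bundles agrees with $L$ at the relevant root, because none of the divisors used to construct it passes through that root.

\emph{Step 3: the change in the index.} Write $\chi(K) = \ch \pi_! K(-x_0)$. Lemma~\ref{lem:jets} gives
\begin{equation}
\label{eq:ends}
\chi(K_0) - \chi(L) = \sum_{i=1}^n S_{w_i}(\rho_i,-\psi_i), \qquad \chi(K_\infty) = S_{w_0}(\rho_0,\psi_0).
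\end{equation}
Fix $a$, abbreviate $K_{a-1}$, $T_a$, $r(a)$, $w(a)$ to $K$, $T$, $r$, $w$, and let $\sigma \colon D_a \to B$ be the projection. By \eqref{eq:self}, the quotient of $K(kT)$ by $K((k-1)T)$ is $\pi^\star \cN^{\otimes k} \otimes K|_T(-ky)$, and $T$ is disjoint from $x_0$. Lemma~\ref{lem:jets}(2) and Riemann--Roch for $\sigma$ therefore give, for every integer $k$,
\begin{align*}
\chi\big(K(kT)\big) - \chi\big(K((k-1)T)\big)
&= \sigma_\star \Bigg( \frac{e^{k\nu} - e^{(k-1)\nu}}{\nu} \sum_{(k-1)/r<b\leq w} e^{\rho+b\psi''} \Bigg) \\
&= \sigma_\star (R_{k-1} - R_k),
\end{align*}
where
\[
R_k = \sum_{k/r<b\leq w} e^{\rho+b\psi''} \, \frac{e^{rb\nu} - e^{k\nu}}{\nu}.
\]
(For the second equality, note that the summand of $R_k$ vanishes at $b = k/r$.) So $\chi(K(kT)) + \sigma_\star R_k$ is independent of $k$. Compare $k=0$ with $k=rw$. Since $R_{rw} = 0$, we find using \eqref{eq:normal} that
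\[
\chi(K_a) - \chi(K_{a-1}) = \sigma_\star R_0 = r \, \sigma_\star \frac{S_w(\rho,-\psi') - S_w(\rho,\psi'')}{-\psi'-\psi''}.
\]
As $\iota^![B] = r[D_\red]$, summing over $a$ and using \eqref{eq:ends} yields \eqref{eq:index}.
\end{proof}

\section{General Twists}
\label{sec:proof}

In this section we deduce Theorem~\ref{thm:main} from Proposition~\ref{pro:index}.

\subsection{Weights}

Give the monomials in our variables weights in $\QQ^\ell$, additively, as follows: $Q^d$ has weight $(\langle \rho^{(j)},d\rangle)_j$; $\tau^\epsilon$ has weight $(-f_i^{(j)})_j$ if $\phi_\epsilon$ is supported on $\cX_i$; and $s_k$ has weight zero. Let $h_w$ be the part of weight $w$ of a series $h$, and define an operator $A$ by
\[
Ah = \sum_w A_w(-z)\, h_w, \qquad A_w(z) = \sum_{j=1}^{\ell} \ \sum_{0<b\leq w^{(j)}} \bs\big(\rho^{(j)} + bz\big).
\]
The term $J_\theta$ has weight $w$ with $w^{(j)} = N_\theta^{(j)} - f_{\ibar_0}^{(j)}$, and substituting $b = m - f_{\ibar_0}^{(j)}$ shows that $M_\theta(z) = e^{A_w(z)}$. The terms of $z+\tau$ have weights in $(-1,0]^\ell$, where $A_w = 0$. Thus
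\begin{equation}
\label{eq:exp}
I^\tw(\tau,-z) = e^A J(\tau,-z).
\end{equation}
We also see that $J$, and hence $I^\tw$, has the following property:
\begin{equation}
\label{eq:support}
\text{the part of weight $w$ is supported on those $\cX_i$ with $w^{(j)} + f_i^{(j)} \in \ZZ$ for all $j$.}
\end{equation}

\subsection{The Proof of Theorem~\ref{thm:main}}

Write $I^\tw(\tau,-z) = -z+\bt+\bp$ with $\bt = [\bt]_+$ and $\bp = [\bp]_-$, and write $P$ for $P(\bt)$. We have to show that $P = \bp$. Let $\partial = \sum_k s_k \, \partial/\partial s_k$. The operator $A$ is linear in the $s_k$, involves no negative powers of $z$, and annihilates $-z$. So \eqref{eq:exp} gives
\begin{equation}
\label{eq:dI}
\partial \bt = A\bt + [A\bp]_+, \qquad \partial \bp = [A\bp]_-.
\end{equation}

We now compute $\partial P$. Decomposing each $\bt$ in \eqref{eq:cone} by weight, we have
\[
P = \sum \frac{Q^d}{n!} \, \ev_\star \left( \frac{\Gamma}{-z-\psi_0} \right), \qquad \Gamma = \bc(V) \prod_{i=1}^n \ev_i^\star \bt_{w_i}(\psi_i).
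\]
The sum is over $n$, $d$, and $w_1,\ldots,w_n$, and the summand has weight $w_0 = (\langle \rho^{(j)},d\rangle)_j + w_1 + \cdots + w_n$. It follows that
\begin{align}
\label{eq:plus}
[AP]_+ &= \sum \frac{Q^d}{n!} \, \ev_\star \left( \frac{A_{w_0}(-z) - A_{w_0}(\psi_0)}{-z-\psi_0} \, \Gamma \right), \\
\label{eq:minus}
[AP]_- &= \sum \frac{Q^d}{n!} \, \ev_\star \left( \frac{A_{w_0}(\psi_0)}{-z-\psi_0} \, \Gamma \right).
\end{align}
Indeed the right-hand sides add up to $AP$, the first contains only non-negative powers of $z$, and the second contains only negative powers. Here and below the classes $\rho^{(j)}$ in $A_w$ are evaluated at the marked point or node concerned. For a series $h = [h]_+$, let
\[
P'(h) = \sum_{n,d} \frac{Q^d}{n!} \, \ev_\star \left( \frac{\bc(V)}{-z-\psi_0} \, \ev_{n+1}^\star h(\psi_{n+1}) \prod_{i=1}^n \ev_i^\star \bt(\psi_i) \right)
\]
be the derivative of \eqref{eq:cone} at $\bt$ in the direction $h$.

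When $\partial$ acts on the insertions $\bt$ in $P$, it produces $P'(\partial \bt)$. When it acts on $\bc(V)$, it multiplies $\Gamma$ by $\sum_k s_k \ch_k V$. By \eqref{eq:support}, Proposition~\ref{pro:index} applies to $F^{(j)}$, with weights $w_1^{(j)},\ldots,w_n^{(j)}$, on every component of $B_{n,d}$ where $\Gamma \neq 0$. Multiplying the degree-$k$ part of \eqref{eq:index} by $s_k$ and summing over $k$ replaces the exponential function by $\bs$, so
\[
\sum_k s_k \ch_k V = A_{w_0}(\psi_0) - \sum_{i=1}^n A_{w_i}(-\psi_i) - \iota_\star \frac{A_w(-\psi') - A_w(\psi'')}{-\psi'-\psi''}.
\]
The three terms on the right contribute to $\partial P$ as follows.
\begin{itemize}
\item The first contributes $[AP]_-$, by \eqref{eq:minus}.
\item The second replaces one insertion $\bt$ by $-A\bt$, and so contributes $-P'(A\bt)$.
\item For the third, let $\cC'$ be the body, $\cC''$ the tail, and $y$ the node. The exact sequence
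\[
0 \to F|_{\cC''}(-y) \to F(-x_0) \to F|_{\cC'}(-x_0) \to 0
\]
shows that on $D$ the class $\bc(V)$ is the product of the corresponding classes for the body and the tail. Apply the Splitting Axiom. The $\binom{n}{n''}$ ways to distribute the marked points turn $Q^d/n!$ into $(Q^{d'}/n'!)(Q^{d''}/n''!)$. On the tail, $w$ and $\psi''$ are the total weight and the cotangent line class at the root. So the sum over all tails is \eqref{eq:plus} with $z = \psi'$, inserted at the last marked point of the body. The contribution is $-P'([AP]_+)$.
\end{itemize}
Altogether,
\[
\partial P = P'(\partial \bt) + [AP]_- - P'(A\bt) - P'\big([AP]_+\big).
\]
By \eqref{eq:dI}, the difference $E = P - \bp$ therefore satisfies
\begin{equation}
\label{eq:ode}
\partial E = [AE]_- - P'\big([AE]_+\big).
\end{equation}

Suppose that $E \neq 0$, and let $m$ be the least total degree in $s_0,s_1,\ldots$ of a term of $E$. Since $J(\tau,-z)$ lies on $\cL^\un$, we have $m>0$. So the left-hand side of \eqref{eq:ode} has a non-zero part of degree $m$. The right-hand side has none, because $A$ raises the degree by one and $P'$ does not lower it. This contradiction shows that $E=0$, and proves Theorem~\ref{thm:main}. \qed

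\begin{rem}
The same proof allows a different sequence $s_0^{(j)},s_1^{(j)},\ldots$ for each summand $F^{(j)}$, as is needed for the Euler class equivariant under $(\CC^\times)^\ell$. It also allows $J(\tau,-z)$ to be replaced by any series on $\cL^\un$, in variables of any weights, which satisfies \eqref{eq:support}. Extensions of these two kinds appear in \cite{CCIT:stacks, MV} and in \cite{CCIT:applications, Wang:revisited} respectively.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGOT} D.~Abramovich, T.~Graber, M.~Olsson, and H.-H.~Tseng, \emph{On the global quotient structure of the space of twisted stable maps to a quotient stack}, J. Algebraic Geom. \textbf{16} (2007), 731--751.

\bibitem{AGV} D.~Abramovich, T.~Graber, and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

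\bibitem{BC} A.~Bayer and C.~Cadman, \emph{Quantum cohomology of $[\CC^N/\mu_r]$}, Compos. Math. \textbf{146} (2010), 1291--1322.

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine, and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. \textbf{363} (2015), 777--816.

\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng, \emph{Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J. \textbf{147} (2009), 377--438; arXiv:math/0702234.

\bibitem{CCIT:stacks} T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. \textbf{151} (2015), 1878--1912.

\bibitem{CCIT:applications} T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng, \emph{Some applications of the mirror theorem for toric stacks}, Adv. Theor. Math. Phys. \textbf{23} (2019), 767--802.

\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. (2) \textbf{165} (2007), 15--53.

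\bibitem{Edidin} D.~Edidin, \emph{Riemann--Roch for Deligne--Mumford stacks}, A celebration of algebraic geometry, Clay Math. Proc. \textbf{18}, Amer. Math. Soc., 2013, 241--266; arXiv:1205.4742.

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. \textbf{139} (2000), 173--199.

\bibitem{Gathmann} A.~Gathmann, \emph{Relative Gromov--Witten invariants and the mirror formula}, Math. Ann. \textbf{325} (2003), 393--412.

\bibitem{Givental:equivariant} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem{Givental:symplectic} A.~Givental, \emph{Symplectic geometry of Frobenius structures}, Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 91--112.

\bibitem{MV} H.~Maennel and P.~Vanhove, \emph{Equal-mass sunset integrals and genus-zero local Gromov--Witten theory of Calabi--Yau $n$-folds}, arXiv:2610.10828.

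\bibitem{Mumford} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 271--328.

\bibitem{Olsson} M.~Olsson, \emph{(Log) twisted curves}, Compos. Math. \textbf{143} (2007), 476--494.

\bibitem{Toen} B.~To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs de Deligne--Mumford}, $K$-Theory \textbf{18} (1999), 33--76.

\bibitem{Tseng} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. \textbf{14} (2010), 1--81.

\bibitem{Wang} J.~Wang, \emph{A mirror theorem for Gromov--Witten theory without convexity}, arXiv:1910.14440.

\bibitem{Wang:revisited} J.~Wang, \emph{Quantum Lefschetz theorem revisited}, preprint, 2023.

\end{thebibliography}

\end{document}
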